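# The general solution of the integrable Chebyshev net equation $\mu K+\kappa\sigma+\lambda=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krasil'shchik and Marvan found in 1999 a zero-curvature representation for the Chebyshev nets whose Gauss curvature $K$ and Schief curvature $\sigma$ satisfy $\mu K+\kappa\sigma+\lambda=0$. The equation had been solved only when one coefficient vanishes. We solve it in all remaining cases, with no genericity assumption. Every solution is the set of real points of a map $\mathbb R^4\to\mathbb C^3$, obtained from free data by solving linear problems. In the hyperbolic case the representation is global, and explicit theta-function solutions realise every finite jet. The equation belongs to a sequence of integrable surface geometries whose spectral parameter lies on a curve of arbitrary genus, and the method extends to that sequence.

## 1. Introduction

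### 1.1. The problem and previous results

A net $r(x,y)$ on a smooth immersed surface in $\mathbb R^3$ is a *Chebyshev net* if $r_{xy}$ is normal to the surface. Equivalently, its parameters can be chosen with $|r_x|=|r_y|=1$. Its *Schief curvature* [Sc] is
$$\sigma=\frac{(r_x\times r_y)\cdot r_{xy}}{|r_x\times r_y|^2}.$$
Krasil'shchik and Marvan [KM, §2, Case 2] found a zero-curvature representation with a spectral parameter for the Chebyshev nets satisfying
$$\mu K+\kappa\sigma+\lambda=0 .\tag{1}$$
This invariant form is due to Marvan [M]. The known results cover three lines in the projective plane of coefficients.

- For $\kappa=0$ one has arbitrary Chebyshev nets on surfaces of constant curvature.
- For $\mu=0$ one has the Lund–Regge system [Sc]. It is equivalent to the principal chiral field, whose general solution is Krichever's nonlinear d'Alembert formula [K2].
- For $\lambda=0$, the main theorem of [M] represents generic solutions as middle surfaces of two pseudospherical surfaces, matched by equal normals.

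Marvan [M] reports that the zero-curvature representation could not be turned into solutions, and leaves the case $\mu\kappa\lambda\neq0$ open. I know of no later progress. This paper settles that case.

If $\mu\kappa\lambda\ne0$, the homothety $r\mapsto(2\lambda/\kappa)r$ turns (1) into
$$(b-1)K+2\sigma+1=0,\qquad b=1+4\lambda\mu/\kappa^2\neq1 .\tag{2}$$
We call a Chebyshev net satisfying (2) a *$b$-net*. The cases $b>0$, $b<0$ and $b=0$ are called hyperbolic, elliptic and parabolic.

### 1.2. The construction

Put
$$[\zeta]=\frac12\begin{pmatrix}0&\zeta\\-\bar\zeta&0\end{pmatrix},\qquad e_3=\frac12\begin{pmatrix}i&0\\0&-i\end{pmatrix}.$$
Identify $(r^1,r^2,r^3)\in\mathbb R^3$ with $[r^1+ir^2]+r^3e_3\in\mathfrak{su}(2)$, so that the cross product is the commutator. Then $\mathbb C^3=\mathfrak{sl}_2(\mathbb C)$, and $Z\in\mathbb C^3$ is real when $Z+Z^*=0$. Let
$$A=z^2-1,\qquad B=z^2-b,\qquad (z_1,z_2,z_3,z_4)=(-1,\,1,\,-\sqrt b,\,\sqrt b).$$

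**Free data.** All maps below vanish at the origin. Take two unit-speed curves $\gamma_1(x_1),\gamma_2(x_2)$ in $\mathbb C$ and put $X=\gamma_1+\gamma_2$. The remaining data depend on the sign of $b$.

- If $b>0$, take two more unit-speed curves $\gamma_3(x_3),\gamma_4(x_4)$ and put $Y=\gamma_3+\gamma_4$.
- If $b<0$, take $\gamma_3$ and $\bar\gamma_4$ holomorphic in $x_3+ix_4$ and put $Y=\gamma_3+\gamma_4$.
- If $b=0$, put $Y=x_3+ix_4$ and $S=\exp\left(-\frac12\left(\begin{smallmatrix}0&Y\\\bar Y&0\end{smallmatrix}\right)\right)$. Take a map $\Gamma(x_3,x_4)\in\mathfrak{su}(1,1)$ of rank at most one, with $d\Gamma$ orthogonal to $\nu=Se_3S^{-1}$ for the trace form.

We require only that $X$ and $Y$ be local diffeomorphisms at the origin.

In the parabolic case, a map $\Gamma$ with $d\Gamma(0)\ne0$ is just a regular curve $c$ in Minkowski space with $c'(0)\perp e_3$ and $c''(0)\not\perp e_3$. One has $\Gamma=c(s)$, where $s$ is determined by $c'(s)\perp\nu$.

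**Step 1: linear ordinary differential equations.** For $z$ near a simple root $z_j$, solve $G^{-1}dG=\xi_j$ with $G=I$ at the origin, where
$$\xi_j=\frac{A'(z_j)}{2B(z_j)}\begin{pmatrix}0&\frac BA\,d\gamma_j\\-d\bar\gamma_j&0\end{pmatrix}
\quad\text{or}\quad
\xi_j=\frac{B'(z_j)}{2A(z_j)}\begin{pmatrix}0&d\gamma_j\\-\frac AB\,d\bar\gamma_{j'}&0\end{pmatrix}\tag{3}$$
according as $z_j$ is a root of $A$ or of $B$. Here $z_{j'}=\bar z_j$.

For $b=0$ and $z$ near $0$, put $t=z/\sqrt{1-z^2}$ and $T=\operatorname{diag}(1,t)$. Solve $G_-^{-1}dG_-=d\Gamma/t$ with $G_-=I$ at the origin, and set $G=T^{-1}G_-ST$.

**Step 2: a linear Riemann–Hilbert problem.** Find $\Psi(x,z)$, holomorphic in $z$ away from the roots, such that $G^{-1}\Psi$ is holomorphic at the roots and
$$\Psi=I+Z(x)/z+O(z^{-2})\qquad(z\to\infty).$$

**Step 3: real points.** Put $\Sigma=\{x\in\mathbb R^4: Z(x)\in\mathbb R^3\}$.

### 1.3. Results

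**Theorem 1 (general solution).** *Let $b\neq1$. For any free data, $\Sigma$ is a smooth surface near the origin, and $r=Z|_\Sigma$ is a $b$-net with arc-length parameters $x_1,x_2$. Up to reparametrisation on both sides, this is a bijection between germs of free data and all germs of $b$-nets through the origin with horizontal tangent plane there.*

**Theorem 2 (global theory).** *Let $b>0$, $b\ne1$.*

*(a) A Chebyshev net with arc-length parameters $x_1,x_2$ and oriented angle $\omega$ is a $b$-net if and only if the surface carries a second Chebyshev net (possibly the same), with parameters $x_3,x_4$ and angle $\tilde\omega$, such that*
$$(b-1)\,\mathrm{II}=2\sin\omega\,dx_1dx_2-2\sqrt b\,\sin\tilde\omega\,dx_3dx_4 .$$

*(b) For any four curves defined on $\mathbb R$, the map $Z$ is defined and smooth on all of $\mathbb R^4$.*

*(c) Up to a rigid motion, every complete simply connected $b$-net is the restriction of such a map $Z$ to a connected component of $\Sigma$.*

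**Theorem 3 (explicit solutions).** *For $b\neq0,1$, formulas (9)–(11) below give $b$-nets in terms of hyperelliptic theta functions. For these nets $\Sigma$ is a real linear section of the theta divisor. If $b>0$, they realise every finite jet of every $b$-net.*

Theorem 4, stated in Section 7, classifies a natural family of zero-curvature representations containing that of (1). It also extends Theorem 1 to a spectral parameter on curves of every genus.

**Method and credit.** Superposition by a Riemann–Hilbert problem is Krichever's idea [K2]. Normalised potentials are as in [DPW], and the formula for $r$ is Sym's [Sy].

These tools do not apply directly. For $b\ne0$ the spectral parameter of (2) lies on an elliptic curve, and superposition changes the holomorphic type of the underlying bundle; compare [K3]. The new step is to allow that change, work in four variables, and then cut out the surface on which the original type returns.

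This plays the role of the matching of normals in [M]. As there, the surface is given implicitly. Theorems 2(a) and 3 are analogues of the Lie–Poincaré description of double translation surfaces as theta divisors; see [ACSS].

## 2. The zero-curvature representation

In Sections 2 and 3, $A$ and $B$ are any coprime monic real polynomials of the same degree $m$. The *quadratic case* means $A=z^2-1$, $B=z^2-b$. Put
$$f=AB,\qquad H_0=\operatorname{diag}(A,B).$$
For a scalar or matrix function $R$, write $R^\star(z)=R(\bar z)^*$. For a complex 1-form $\phi$, put $Q(\phi)=\operatorname{Re}\phi\wedge\operatorname{Im}\phi$, and let $Q(\cdot,\cdot)$ be the associated symmetric $\mathbb R$-bilinear form.

Let $\rho$ be a real 1-form. Let $\phi(z)$ be a polynomial of degree at most $m$ whose coefficients are complex 1-forms. Set
$$\Omega(z)=\frac12\begin{pmatrix}i\rho&\phi/A\\-\phi^\star/B&-i\rho\end{pmatrix}.\tag{4}$$
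With $D=d+i\rho\wedge{}$, the equation $d\Omega+\Omega\wedge\Omega=0$ reads
$$D\phi(z)=0,\qquad Q(\phi(z))=-f(z)\,d\rho\qquad(z\in\mathbb R).\tag{5}$$

**Proposition 5.** *In the quadratic case write*
$$\frac\phi A=\psi+\frac{\theta_1}{z+1}+\frac{\theta_2}{z-1},\qquad \theta=\theta_1+\theta_2 .$$
*On a simply connected surface, solutions of (5) with $Q(\theta)$ nowhere zero correspond to $b$-nets with an adapted frame $C\in SU(2)$, up to rigid motions. The correspondence is*
$$C^{-1}dC=\Omega(\infty),\qquad r_x\,dx=C[\theta_1]C^{-1},\qquad r_y\,dy=C[\theta_2]C^{-1}.$$

*Proof.* Put $\delta=\theta_2-\theta_1$, so that $\phi=A\psi+z\theta+\delta$. Substitute $z^2=A+1$ and $B=A+1-b$ in (5) and compare coefficients. The system becomes:

1. $D\psi=0$ and $d\rho=-Q(\psi)$;
2. $D\theta=0$ and $Q(\psi,\theta)=0$;
3. $Q(\theta_1)=Q(\theta_2)=0$;
4. $D\theta_1=0$;
5. $(b-1)Q(\psi)+2Q(\psi,\delta)+Q(\theta)=0$.

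Condition 1 says that $\Omega(\infty)=[\psi]+\rho e_3$ is flat, which gives $C$. Condition 2 consists of the tangential and normal parts of $d(C[\theta]C^{-1})=0$. It gives an immersion $r$ with unit normal $n=Ce_3C^{-1}$.

By condition 3, $\theta_1$ and $\theta_2$ have rank at most one. Their sum has rank two, so they are the components of $\theta$ along a net $(x,y)$. Condition 4 says that $r_{xy}$ is normal.

Finally, $dn=C[-i\psi]C^{-1}$. Hence $Q(\psi)=KQ(\theta)$ and
$$\mathrm{II}(u,v)=\det(\psi(v),\theta(u)),\tag{6}$$
where $\det$ is the area form of $\mathbb C$. This gives $Q(\psi,\delta)=\mathrm{II}_{12}\,dx\wedge dy=\sigma Q(\theta)$. So condition 5 is (2). Every step is reversible. ∎

Fix a base point $o$ with $r(o)=0$ and $C(o)=I$. The *extended frame* is the solution of $F^{-1}dF=\Omega(z)$ with $F(o,z)=I$. In the quadratic case $\Omega=\Omega(\infty)+[\theta]/z+O(z^{-2})$, and therefore
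$$FC^{-1}=I+r/z+O(z^{-2}).\tag{7}$$
Changing the adapted frame multiplies $F$ on the right by a diagonal unitary matrix independent of $z$.

## 3. The Riemann–Hilbert problem and its real locus

We use the following standard form of Birkhoff's factorisation theorem [CG; PS, Ch. 8].

> Let $G(x,z)\in SL_2(\mathbb C)$ be smooth, and holomorphic in $z$ on punctured discs about finitely many points of $\mathbb C$. Seek $\Psi$, holomorphic on the Riemann sphere minus these points, with $\Psi(\infty)=I$ and with $P=G^{-1}\Psi$ holomorphic across the punctures. The solution is unique and has determinant one. It exists on an open set of $x$ and is smooth there. It fails to exist at $x$ only if there is a vector function $v\not\equiv0$, holomorphic off the punctures, with $v(\infty)=0$ and $G^{-1}v$ holomorphic across them.

Call a traceless matrix 1-form $\xi$, defined near the roots of $f$, *admissible* if $\xi_{11}$, $A\xi_{12}$ and $B\xi_{21}$ are holomorphic there.

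A *datum* on a pointed manifold $(M,o)$ is a map $G$ as above, with punctures at the roots of $f$, such that
$$G(o,z)=I,\qquad G^\star H_0G=H_0,\qquad \xi=G^{-1}dG\ \text{ is admissible}.$$
Given the first condition, the second is equivalent to $\xi^\star H_0+H_0\xi=0$.

Two data are *equivalent* if $G^{-1}G'$ is holomorphic at the roots. Equivalent data give the same $\Psi$. An extended frame $F$ is a datum, and its solution is $\Psi=FC^{-1}$.

**Lemma 6.** *Let $P\in SL_2(\mathbb C)$ be holomorphic near the roots of $f$.*

*(i) If $P^\star H_0P=H_0$, then $A\mid P_{21}$ and $B\mid P_{12}$. At a real root, the diagonal entries of $P$ have modulus one.*

*(ii) If $A\mid P_{21}$, $B\mid P_{12}$ and $\xi$ is admissible, then $P^{-1}\xi P+P^{-1}dP$ is admissible. The residue is multiplied by $P_{22}^2$ at a simple root of $A$, and by $P_{11}^2$ at a simple root of $B$.*

*Proof.* (i) The off-diagonal entries of $H_0P=(P^\star)^{-1}H_0$ give $A\mid BP_{21}$ and $B\mid AP_{12}$. Now use coprimality. At a real root of $A$, the $(2,2)$ entry of $P^\star H_0P=H_0$ gives $|P_{22}|=1$, and $P_{11}P_{22}=1$. Roots of $B$ are symmetric.

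(ii) Near a root of $A$, the singular part of $\xi$ is a holomorphic multiple of $E_{12}/A$, where $E_{12}$ is the matrix unit. Moreover
$$P^{-1}E_{12}P=\begin{pmatrix}P_{21}P_{22}&P_{22}^2\\-P_{21}^2&-P_{21}P_{22}\end{pmatrix}\equiv P_{22}^2E_{12}\pmod A .$$
Roots of $B$ are again symmetric. ∎

The solution $\Psi$ of a datum need not preserve $H_0$. Put
$$H=\Psi^\star H_0\Psi .$$
Near the roots $H=P^\star H_0P$, so $H$ is entire in $z$. Thus $H$ is a monic matrix polynomial of degree $m$ with Hermitian coefficients and $\det H=f$. Define
$$\Sigma=\{x\in M:\ C^*H(x,z)\,C\equiv H_0(z)\text{ for some }C\in SU(2)\}.$$

**Proposition 7.** *(i) A point lies in $\Sigma$ if and only if $A$ divides $(Pv)_2$ for some constant vector $v\neq0$.*

*(ii) On a submanifold contained in $\Sigma$, the matrix $C$ can locally be chosen smoothly. For $F=\Psi C$, the form $F^{-1}dF$ then has the shape (4), and so it solves (5).*

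*Proof.* (i) At a point of $\Sigma$, the matrix $PC$ preserves $H_0$. By Lemma 6(i), we may take for $v$ the first column of $C$.

Conversely, suppose $A\mid(Pv)_2$. Then $A$ divides the polynomial vector $Hv=P^\star H_0Pv$, whose leading term is $z^mv$. Hence $Hv=Av$. Let $C\in SU(2)$ have first column $v/|v|$. Then $C^*HC$ is Hermitian for real $z$, has first column $(A,0)^T$, and has determinant $AB$. So it equals $H_0$.

(ii) Fix a real $z$ with $A(z)\neq B(z)$. The columns of $C$ are eigenvectors of $H(x,z)$ for two distinct eigenvalues, so they can be chosen smoothly.

Since $F=G\cdot PC$, Lemma 6 shows that $\Omega=F^{-1}dF$ is admissible. It is holomorphic elsewhere on the sphere. Therefore $\Omega_{11}$ is independent of $z$, and $A\Omega_{12}$ and $B\Omega_{21}$ are polynomials of degree at most $m$. Finally, $F^\star H_0F=H_0$ gives $\Omega^\star H_0+H_0\Omega=0$. This is the shape (4). ∎

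The rational form $\Psi^{-1}d\Psi=dZ/z+O(z^{-2})$ equals $P^{-1}\xi P+P^{-1}dP$ near the roots. At a point $x\in\Sigma$, the residue theorem and Lemma 6 therefore give
$$C^{-1}dZ\,C=\sum_{\text{roots}}\operatorname{Res}\,(PC)^{-1}\xi\,(PC)=\frac12\begin{pmatrix}0&\alpha\\-\bar\beta&0\end{pmatrix}\tag{8}$$
for two real-linear maps $\alpha,\beta:T_xM\to\mathbb C$. At $o$ we have $P=I$ and take $C=I$.

**Proposition 8.** *In the quadratic case, $\Sigma=\{Z+Z^*=0\}$. Suppose that $x\in\Sigma$ and that $(\alpha,\beta):T_xM\to\mathbb C^2$ is an isomorphism. Then near $x$ the set $\Sigma$ is a smooth surface with tangent plane $\{\alpha=\beta\}$ at $x$, and $Z|_\Sigma$ is a $b$-net.*

*Proof.* Here $H=z^2I+zH_1+H_2$ with $H_1=Z+Z^*$. Clearly $H_1=0$ on $\Sigma$. Conversely, if $H_1=0$, then $\det H=f$ shows that $H_2$ has eigenvalues $-1$ and $-b$. So the point lies in $\Sigma$.

Work in the constant basis given by $C$ at $x$. Then $H_2(x)=\operatorname{diag}(-1,-b)$. Since $\operatorname{tr}H_1=0$, the coefficient of $z$ in $\det H$ is $-\operatorname{tr}(H_1H_2)$. It vanishes because $f$ is even. As $b\ne1$, the diagonal entries of $H_2$ are distinct near $x$. Hence $H_1$ vanishes there as soon as it is diagonal.

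Thus $\Sigma$ is locally the zero set of the single complex function $\tau=(H_1)_{12}$. By (8), $d\tau=\frac12(\alpha-\beta)$ at $x$, and this map is surjective. So $\Sigma$ is a smooth surface with the stated tangent plane.

On $\Sigma$, Proposition 7 gives a solution of (5). The coefficient of $1/z$ in $F^{-1}dF$ gives $dZ=C[\theta]C^{-1}$. At $x$, the form $\theta$ is the restriction of $\alpha$, which has rank two. Now apply Proposition 5. ∎

The next lemma is a vanishing argument of the kind that gives global factorisation for compact real forms; compare [Br].

**Lemma 9.** *Suppose that $H_0$ is definite, with alternating signs, at real points $t_0<\dots<t_m$. Then $\Psi$ exists on all of $M$, for every datum.*

*Proof.* Otherwise there is $v\not\equiv0$ with $v(\infty)=0$ and $w=G^{-1}v$ holomorphic at the roots. The function $v^\star H_0v=w^\star H_0w$ is entire, so it is a real polynomial of degree at most $m-2$. Move the $t_i$ slightly so that $v(t_i)\neq0$. The polynomial then changes sign $m$ times, which is impossible. ∎

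## 4. Proof of Theorem 1

### 4.1. From free data to nets

The forms (3) are admissible and satisfy $\xi^\star H_0+H_0\xi=0$. They are flat exactly when $d\gamma_j\wedge d\bar\gamma_{j'}=0$, which holds for free data.

At the double root $z=0$ of the parabolic case, $H_0=A\,TJT$ with $J=\operatorname{diag}(1,-1)$. Write $\hat G=TGT^{-1}$. The conditions on a datum become:

- $\hat G^\star J\hat G=J$;
- $\hat G^{-1}d\hat G$ has at most a simple pole at $t=0$, with off-diagonal residue.

For $\hat G=G_-S$ we have $\hat G^{-1}d\hat G=S^{-1}dS+t^{-1}S^{-1}d\Gamma\,S$. So both conditions hold. The form $d\Gamma/t$ is flat exactly when $\Gamma$ has rank at most one.

Thus Step 1 always produces a datum near the origin of $\mathbb R^4$. Computing the residues in (8) at the origin gives
$$\alpha=dX,\qquad\beta=dY .$$
For simple roots this is immediate from (3). For the double root, use $\xi_{21}=(\hat G^{-1}d\hat G)_{21}/t$, together with $t^{-1}=z^{-1}+O(z)$ and $t^{-2}=z^{-2}-1$.

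By Proposition 8, $Z|_\Sigma$ is a $b$-net. Its domain $\Sigma$ is a graph over each of the coordinate planes $(x_1,x_2)$ and $(x_3,x_4)$. Comparing residues at $z_1$ and $z_2$ by Lemma 6 gives $\theta_j=\varepsilon_j\,d\gamma_j$ with $|\varepsilon_j|=1$. Hence $x_1,x_2$ are arc-length parameters of the net.

### 4.2. Normal forms

A *normal form* on $M$ is a datum given by the formulas of Step 1, where the $\gamma_j$ (and $Y,\Gamma$ if $b=0$) are now functions on $M$ vanishing at $o$.

**Lemma 10.** *Near $o$, every datum $F$ is equivalent to exactly one normal form. At a real simple root this holds on all of $M$, and for any $A,B$.*

*Proof.* We treat each root separately.

*A real simple root.* By symmetry, let it be a root of $A$. Use the local coordinate $u=A/B$, and put $h=\operatorname{diag}(u,1)$. Then $F^\star hF=h$.

Solve the Riemann–Hilbert problem $\Psi'=FP'$ on the $u$-sphere with the single puncture $u=0$. It is solvable on all of $M$. Indeed, for an obstructing vector $v$, the function $v^\star hv$ would be entire and vanish at infinity. It would then vanish identically, although $h$ is positive definite for $u>0$.

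The matrix $\Psi'^\star h\Psi'=P'^\star hP'$ is entire and has determinant $u$. Its behaviour at infinity forces
$$\Psi'^\star h\Psi'=\begin{pmatrix}u+|a|^2&\bar a\\a&1\end{pmatrix}=N^*hN,\qquad N=\begin{pmatrix}1&0\\a&1\end{pmatrix},$$
for a function $a$ on $M$. Thus $G=\Psi'N^{-1}$ preserves $h$. By Lemma 6 it is a datum equivalent to $F$.

The form $G^{-1}dG$ is admissible at $u=0$ and holomorphic elsewhere. At infinity it equals $-da\,E_{21}$. Together with the reality condition, this gives
$$G^{-1}dG=\begin{pmatrix}0&d\bar a/u\\-da&0\end{pmatrix}.$$
This is (3), with $\gamma_j$ a real constant multiple of $\bar a$.

*A non-real root $z_3$ of $B$.* Use $u=B/A$, and solve $\Psi'=FP'$ on the $u$-sphere for points near $o$. There $P'$ is close to $I$. So there is an upper unipotent matrix $N$, independent of $u$, with $(P'N)_{12}=0$ at $u=0$.

For $G=\Psi'N$, the form $G^{-1}dG$ is admissible by Lemma 6(ii). It is holomorphic for $u\neq0$ and strictly upper triangular at infinity. Hence
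$$G^{-1}dG=\begin{pmatrix}0&\eta\\\eta'/u&0\end{pmatrix}.$$
Flatness makes $\eta$ and $\eta'$ closed, so this is (3). At $z_4=\bar z_3$, take $H_0^{-1}(G^\star)^{-1}H_0$. It has the form (3), and it is equivalent to $F$ there because $B\mid(P'N)_{12}$.

*The double root.* Solve $G_-=\hat FP'$ on the $t$-sphere for points near $o$. Liouville's theorem gives $G_-^\star JG_-=P'^\star JP'=J$. Hence $P'|_{t=0}\in SU(1,1)$.

By polar decomposition, there is a unique $Y$ for which $P'S$ is diagonal at $t=0$. Then $T^{-1}P'ST$ is holomorphic and preserves $H_0$. So $T^{-1}G_-ST$ is a datum equivalent to $F$.

The form $G_-^{-1}dG_-$ has at most a simple pole at $t=0$ and vanishes at infinity. It therefore equals $d\Gamma/t$, where $G_-=I+\Gamma/t+\cdots$ and $\Gamma\in\mathfrak{su}(1,1)$. Flatness and admissibility give the two conditions on $\Gamma$.

*Uniqueness.* Let $G$ and $G'$ be equivalent normal forms. At a simple root, $G^{-1}G'$ is holomorphic on the whole $u$-sphere. So it equals its value at infinity, which is lower unipotent for a root of $A$ and upper unipotent for a root of $B$. Lemma 6(i) forces it to be $I$.

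At the double root, Lemma 6(i) shows that $\hat G^{-1}\hat G'$ is holomorphic and diagonal at $t=0$. So it is independent of $t$, and $S^{-1}S'$ is diagonal unitary. Uniqueness of the polar decomposition gives $S=S'$, and hence $G=G'$. ∎

### 4.3. From nets to free data

Let $r:(M,o)\to\mathbb R^3$ be a germ of a $b$-net with $r(o)=0$ and $n(o)=e_3$. Let $G$ be the normal form of its extended frame. By (7), the map $Z$ belonging to $G$ is $r$. So (8) gives
$$dX=dY=\theta\quad\text{at }o,$$
and $X$ and $Y$ are local diffeomorphisms.

The maps $\gamma_1,\gamma_2$ have rank at most one, and their sum has rank two. So each has rank exactly one. Hence $\gamma_j=\gamma_j(x_j)$ for a unit-speed curve and a function $x_j$ on $M$, and $(x_1,x_2)$ are coordinates.

If $b>0$, the same argument applies to $\gamma_3,\gamma_4$.

If $b<0$, the map $(\gamma_3,\bar\gamma_4):M\to\mathbb C^2$ is an immersion because $Y$ is. Its tangent planes are complex lines because $d\gamma_3\wedge d\bar\gamma_4=0$. So it is a holomorphic curve, and we let $x_3+ix_4$ be a holomorphic coordinate on it.

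If $b=0$, put $x_3+ix_4=Y$.

In each case we obtain free data and an immersion $\iota=(x_1,\dots,x_4):M\to\mathbb R^4$ that pulls their datum back to $G$. Therefore $r=Z\circ\iota$. Since $r$ is real, $\iota$ takes values in $\Sigma$, and it is a local diffeomorphism onto that surface. Since $\theta_j$ is a multiple of $d\gamma_j$, the two nets agree. This proves surjectivity.

For injectivity, suppose that $r$ comes from given free data. The restriction of their datum to $\Sigma$ is a normal form equivalent to the extended frame $\Psi C$. By Lemma 10, it is determined by $r$. As $\Sigma$ is a graph over both coordinate planes, the free data are determined up to reparametrisation. ∎

## 5. Proof of Theorem 2, and complete examples

**(a)** For a $b$-net write
$$\frac\phi B=\psi+\frac{\theta_3}{z+\sqrt b}+\frac{\theta_4}{z-\sqrt b},\qquad\tilde\delta=\theta_4-\theta_3 .$$
Comparison with $\phi=A\psi+z\theta+\delta$ gives
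$$\theta_3+\theta_4=\theta,\qquad(b-1)\psi=\sqrt b\,\tilde\delta-\delta .$$
The forms $\theta_3,\theta_4$ are constant multiples of $\phi(z_3),\phi(z_4)$. So (5) gives $Q(\theta_j)=0$ and $D\theta_j=0$. As in Proposition 5, they define a Chebyshev net.

As a quadratic form, $\det(\delta,\theta)=-2\sin\omega\,dx_1dx_2$, and similarly for $\tilde\delta$. By (6), the formula for $\psi$ is therefore equivalent to the stated formula for $\mathrm{II}$.

Conversely, assume that formula. Apply $Q$ to $(b-1)\psi+\delta=\sqrt b\,\tilde\delta$, and use $Q(\delta)=Q(\tilde\delta)=-Q(\theta)$. This gives $(b-1)^2K+2(b-1)\sigma-1=-b$, which is (2).

**(b)** The matrix $H_0$ is negative definite at $z=0$ and positive definite for large real $|z|$. Apply Lemma 9.

**(c)** On a complete simply connected surface, the two unit tangent fields of a Chebyshev net are complete and commute. They generate a transitive, locally free action of $\mathbb R^2$, which is therefore free. So both $(x_1,x_2)$ and $(x_3,x_4)$ are diffeomorphisms $M\to\mathbb R^2$.

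All four roots are real, so Lemma 10 applies on all of $M$. By Lemma 6, $d\gamma_j$ is a unimodular multiple of $\theta_j$. Hence $\gamma_j$ is a unit-speed function of $x_j\in\mathbb R$. As in Section 4.3, $r=Z\circ\iota$, and $\iota(M)$ is a closed graph contained in $\Sigma$.

At each point of $\iota(M)$, the form $\alpha$ in (8) involves only $dx_1,dx_2$, and $\beta$ involves only $dx_3,dx_4$. Both pull back to the rank-two form $\theta$. So $(\alpha,\beta)$ is an isomorphism, and Proposition 8 shows that $\iota(M)$ is open in $\Sigma$. It is therefore a connected component. ∎

**Example.** *Complete $b$-nets exist for every $b$. For $b<-1$ there are embedded tori.*

Put $g=\sin\varphi$ and $h=g+\sqrt{a^2+bg^2}$. Take $a$ so large that $h>0$ and $h_g>0$ for $|g|\le1$. For $R>h|_{g=1}$, put $\varrho=\sqrt{R^2-h^2}$. Rotate the profile curve with radius $\varrho$ and height $\int g\varrho_g\,d\varphi$. The profile is regular, has tangent angle $\varphi$, and is periodic up to translation. So the surface is complete.

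The curves making angles $\mp\omega/2$ with the meridians, where $\sin(\omega/2)=\varrho/R$, form a Chebyshev net [V]. With $'=d/d\varrho$, the principal curvatures are $g'$ and $g/\varrho$, and $2\sigma=g'h/\varrho-g/h$. Hence
$$2\varrho\,\big((b-1)K+2\sigma+1\big)=\big(bg^2-(h-g)^2\big)'=0 .$$

The profile closes when $I(R)=\int_0^{2\pi}ghh_g\,\varrho^{-1}d\varphi$ vanishes. Since $hh_g-(1+b)g$ is even in $g$, we have $RI(R)\to\pi(1+b)$ as $R\to\infty$. As $R$ decreases to $h|_{g=1}$, the integral diverges logarithmically to $+\infty$ at $\varphi=\pi/2$.

For $b<-1$, some $R$ therefore gives a closed profile. It has nonvanishing curvature and total turning $2\pi$, so it is convex, and the torus is embedded.

## 6. Proof of Theorem 3

### 6.1. The formulas

Let $b\neq0,1$. Choose a real polynomial $c$ of degree $d$ and a complex polynomial $p$ of degree $d+1$, subject to two generic conditions:

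- $f\,(fc^2+pp^\star)$ has simple roots;
- the two coefficients of the remainder of $p$ modulo $A$ are linearly independent over $\mathbb R$, and likewise modulo $B$.

Put $\ell=\lim_{z\to\infty}p/(zc)$. The curve
$$\mathcal C:\quad y^2=-f\,(fc^2+pp^\star)$$
has genus $g=d+3$. Let $\infty_\pm$ be its points at infinity with $y\sim\pm ifc$. Let $q_j$ be the branch point over $z_j$. Put
$$w=\frac{ifc-y}{Ap^\star}=\frac{Bp}{y+ifc}.$$
Then $w$ vanishes at $\infty_+$, and $w\sim2iz/\bar\ell$ at $\infty_-$.

The finite poles of $w$ form the divisor $\mathcal D=\{Ap^\star=0,\ y=-ifc\}$. It has degree $g$ and contains $q_1$ and $q_2$ simply. It contains no fibre of $z$, so it is nonspecial.

Fix a canonical homology basis. Let $\vartheta$ be the Riemann theta function, $\mathcal A$ the Abel map based at $\infty_+$, and $\mathcal K$ the vector of Riemann constants. Normalise the holomorphic differentials to have unit $a$-periods. Put $\Delta=-\mathcal A(\mathcal D)-\mathcal K$.

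Let $s(z)$ range over the real polynomials of degree at most three, a copy of $\mathbb R^4$. Let $\eta_s$ be the differential of the second kind with zero $a$-periods, with the same principal parts as $d(sy/f)$ at $q_1,\dots,q_4$, and with no other poles. Let $2\pi iU_s$ be its vector of $b$-periods. It is linear in $s$. Define
$$\chi_s(q)=\exp\Big(\int_{\infty_+}^q\eta_s\Big)\,\frac{\vartheta(\mathcal A(q)+U_s+\Delta)\,\vartheta(\Delta)}{\vartheta(\mathcal A(q)+\Delta)\,\vartheta(U_s+\Delta)} .\tag{9}$$

We claim that near $s=0$ the equation
$$\vartheta\big(U_s+\Delta+\mathcal A(q_1+q_2-\infty_-)\big)=0\tag{10}$$
defines a smooth surface, and that on this surface
$$r^1-ir^2=i\bar\ell\,\big(\chi_s(\infty_-)-1\big),\qquad r^3=-2i\,\frac{d\chi_s}{d(1/z)}(\infty_+)\tag{11}$$
is a $b$-net.

### 6.2. Proof of the formulas

Put
$$\Lambda=\begin{pmatrix}ic&p/A\\-p^\star/B&-ic\end{pmatrix},\qquad G=\exp(s\Lambda).$$
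Then $G$ is a datum on $\mathbb R^4$.

If $s\equiv s_0+s_1z$ and $p\equiv p_0+p_1z$ modulo $A$, then (8) at the origin gives $\alpha=2(p_1\,ds_0+p_0\,ds_1)$. The same formula modulo $B$ gives $\beta$. By the Chinese remainder theorem, $(\alpha,\beta)$ is an isomorphism. So Proposition 8 applies, and it remains to compute $Z$ and $\Sigma$.

We have $(1,w)\Lambda=(y/f)(1,w)$. Put $(\chi,\tilde\chi)=(1,w)\Psi$. Near the points $q_j$, this row equals $e^{sy/f}(1,w)P$. Thus $\chi$ has the exponential singularities $e^{sy/f}$ and poles bounded by $\mathcal D$. At infinity,
$$\chi=1+Z_{11}/z+O(z^{-2})\ \text{ at }\infty_+,\qquad\chi(\infty_-)=1+2iZ_{21}/\bar\ell .$$

So $\chi$ is a Baker–Akhiezer function [K1, Du]. The function (9) is single-valued and has the same singularities. For small $s$, Riemann's theorem shows that its zero divisor $\mathcal D_s$ is nonspecial of degree $g$, with
$$\mathcal A(\mathcal D_s)+\mathcal K=-U_s-\Delta .$$
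Hence $\chi/\chi_s$ is constant, and evaluation at $\infty_+$ gives $\chi=\chi_s$. Since $Z_{11}=ir^3/2$ and $Z_{21}=-(r^1-ir^2)/2$ on $\Sigma$, this proves (11).

By Proposition 7(i), $s\in\Sigma$ if and only if $(1,w)Pv$ is regular at $q_1$ and $q_2$ for some constant $v\ne0$. The functions $1$ and $\tilde\chi/\chi$ are independent, because $\tilde\chi$ has a pole at $\infty_-$ and $\chi$ does not. They therefore span the two-dimensional space $L(\mathcal D_s+\infty_-)$. So the condition is
$$L(\mathcal D_s+\infty_--q_1-q_2)\neq0 .$$
For a divisor $\mathcal E$ of degree $g-1$, Riemann's theorem says that $L(\mathcal E)\neq0$ if and only if $\vartheta(\mathcal A(\mathcal E)+\mathcal K)=0$. As $\vartheta$ is even, this is (10).

### 6.3. All jets occur

Let $b>0$. Fix free data with datum $G$, and an integer $N\geq1$. Put $f_j=f/(z-z_j)$, and use the coordinates $s=\sum x_jf_j$.

Consider a root $z_j$ of $A$; roots of $B$ are symmetric. Write $x=x_j$ and $A/B=\zeta^2$. Conjugation by $\operatorname{diag}(\zeta,1)$ turns $\xi_j$ into $\zeta^{-1}W_0(x)\,dx$, where $W_0$ is a horizontal vector of constant nonzero length.

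There is a formal series $W=\sum_{n\ge0}W_n\zeta^n$ satisfying
$$W_x=\zeta^{-1}W\times W_0,\qquad W\cdot W=W_0\cdot W_0 .$$
This is the usual formal Killing field, defined by
$$W_{n+1}\times W_0=(W_n)_x,\qquad 2\,W_{n+1}\cdot W_0=-\sum_{i=1}^nW_i\cdot W_{n+1-i}.$$
The recursion requires $(W_n)_x\perp W_0$. This follows by differentiating the $\zeta^n$ coefficient of $W\cdot W$, because $\sum_{i=1}^nW_i\cdot(W_{n+1-i}\times W_0)=0$ by antisymmetry. By induction, $W_n$ is horizontal for even $n$ and vertical for odd $n$.

Conjugating $\zeta^{-1}W$ back therefore gives a formal Laurent series $\Xi(x)$ in $z-z_j$ with three properties:

- $\Xi(x)=G^{-1}\Xi(0)G$ as a Taylor series in $x$;
- $\Xi-G^{-1}G_x$ has no pole;
- $\Xi(0)=f_j\Lambda$ for formal power series $c$ (real) and $p$ at $z_j$, with $p(z_j)\ne0$.

By Hermite interpolation, choose polynomials $c_0$ (real) and $p_0$ of degree less than $4n$ that agree with these series modulo $(z-z_j)^n$ at all four roots. Put
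$$c=c_0+\epsilon f^n,\qquad p=p_0+zf^n .$$

We check the two generic conditions. As a quadratic in $\epsilon$, the polynomial $fc^2+pp^\star$ has coprime coefficients and discriminant $-4f^{2n+1}pp^\star\neq0$. So it is square-free in $(z,\epsilon)$, and it has simple roots in $z$ for all but finitely many $\epsilon$. It is also prime to $f$. Fix such a real $\epsilon\neq0$. The second condition holds because the residues at the origin are those of the given free data.

Now put $R=G^{-1}\exp(xf_j\Lambda)$ near $z_j$. Then $R=I$ at $x=0$, and
$$R_xR^{-1}=(\Xi-G^{-1}G_x)+G^{-1}\big(f_j\Lambda-\Xi(0)\big)G .$$
The $k$-th Taylor coefficients of $G^{\pm1}$ in $x$ have poles of order at most $k$. So if $n$ is large, the Taylor coefficients of $R$ up to order $N$ have no pole at $z_j$. For $i\neq j$, the commuting factors $\exp(x_if_i\Lambda)$ are holomorphic at $z_j$.

Let $\Psi$ and $\tilde\Psi$ be the solutions for $G$ and $\exp(s\Lambda)$. Up to order $N$, the Taylor coefficients of $\Psi^{-1}\tilde\Psi$ in $(x_1,\dots,x_4)$ are then holomorphic on the whole sphere. Hence they are those of $I$, and the two maps $Z$ have the same $N$-jet.

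Both surfaces are defined by the regular equation $(Z+Z^*)_{12}=0$. By the implicit function theorem, the two nets $r(x_1,x_2)$ have the same $N$-jet. ∎

## 7. Every genus

Up to a diagonal conjugation, the family (4) keeps the Levi-Civita form $\rho$ fixed and moves the rest of the Gauss–Weingarten form in a finite-dimensional space. Consider all families of this kind on a surface:
$$\Omega_t=\rho\,e_3+\Big[\sum_{k=0}^m c_k(t)\,\phi_k\Big].\tag{12}$$
Here $m\geq1$, and the $c_k$ are linearly independent complex-valued analytic functions of a real parameter $t$.

Flatness for all $t$ consists of $2m+2+N$ real equations, where $N=\dim\operatorname{span}\{1,c_k\bar c_l\}$. There are $4m+6$ unknown functions, three of which correspond to the choice of coordinates and frame. So the equations do not outnumber the essential unknowns exactly when $N\le2m+1$.

Suppose $f$ has $2m$ distinct real roots $z_j$. Call a germ of a solution of (5) *regular* if:

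- each $\phi(z_j)$ is nonzero at $o$, so that its image is a real line $\ell_j\subset\mathbb C$;
- $\phi$ maps $T_oM$ isomorphically onto
$$E=\{\varphi\in\mathbb C[z]:\ \deg\varphi\le m,\ \varphi(z_j)\in\ell_j\text{ for all }j\}.$$

**Theorem 4.** *(a) One always has $N\geq2m+1$. Equality holds if and only if, after a linear change of the $\phi_k$, a rotation depending only on $t$, and a local change of parameter,*
$$c_k=z^k/\sqrt{f(z)}$$
*for a real polynomial $f$ of degree at most $2m$. The flatness equations are then (5).*

*(b) Let $m\geq2$, and let $f$ be monic with real roots $z_1<\dots<z_{2m}$, so that $y^2=f(z)$ has genus $m-1$. Let $A$ and $B$ have the odd- and even-numbered roots respectively. Take any $2m$ unit-speed plane curves through $0$ with generic initial directions, and form the datum (3). Then $\Psi$ exists wherever the curves are defined, and $\Sigma$ is a smooth surface near the origin. It carries a regular solution of (5), and $\Omega(\infty)$ is the Gauss–Weingarten form of the immersion $\frac12(Z-Z^*)$. Conversely, every regular germ of a solution arises on $\Sigma$ from unique germs of curves.*

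*Proof.* (a) We use the argument of Castelnuovo's lemma on rational normal curves. Choose a point $t_0$ where the Wronskian of the $c_k$ is nonzero. Let $a$ be a combination of the $c_k$ vanishing there to order $m$.

The space $V=a^{-1}\operatorname{span}\{c_k\}$ contains $1$, and has a basis with poles of orders $0,\dots,m$ at $t_0$. So $W=\operatorname{span}(V\bar V)$ contains functions with poles of every order $0,\dots,2m$. Hence $N\geq\dim W\geq2m+1$.

Suppose that equality holds. Then the elements of $W$ with a pole of order at most $k$ form a space $W_k$ of dimension $k+1$. In particular $W_m=V=\bar V$. Since $W_1$ is closed under conjugation, it is spanned by $1$ and a real function $z$.

Inductively, $z^k=z\cdot z^{k-1}\in W_k$ for $k\le m$. So $V$ consists of the polynomials in $z$ of degree at most $m$. Equality also gives $1\in|a|^2W$, that is, $|a|^{-2}=f(z)$. A rotation removes the phase of $a$. The converse is immediate.

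(b) The matrix $H_0$ is definite, with alternating signs, on the $m+1$ intervals where $f>0$. So Lemma 9 gives $\Psi$.

By Proposition 7(i), near the origin $\Sigma$ is the set where $P_{21}/P_{22}$ takes the same value at all $m$ roots of $A$. These are $2m-2$ real equations. At the origin, near a root $z_i$ of $A$,
$$dP=\sum_j\frac{\operatorname{Res}_{z_j}\xi_j}{z-z_j}-\xi_i .$$
The linearised equations therefore say that
$$\psi:=\frac{A'(z_i)}{B(z_i)}\,d\gamma_i-\sum_{B(z_j)=0}\frac{d\gamma_j}{z_i-z_j}$$
does not depend on the root $z_i$ of $A$. Equivalently, the polynomial
$$\varphi=B\Big(\psi+\sum_{B(z_j)=0}\frac{d\gamma_j}{z-z_j}\Big)$$
takes the values $A'(z_i)\,d\gamma_i$ at the roots of $A$. It always takes the values $B'(z_j)\,d\gamma_j$ at the roots of $B$. So the kernel of the linearisation is identified with $E$, for $\ell_j=\mathbb R\gamma_j'(0)$.

If $\dim E=2$, then $\Sigma$ is a smooth surface, and Proposition 7(ii) gives a solution of (5). Comparing residues shows that $\phi=\varphi$ at the origin. By (8), $Ce_3C^{-1}$ is normal to the map $r=\frac12(Z-Z^*)$, and $C^{-1}dr\,C=[\frac12(\alpha+\beta)]$.

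Take $\gamma_j'(0)=1$ for odd $j$ and $\gamma_j'(0)=i$ for even $j$. Then $E=\{xB+iyA:x,y\in\mathbb R\}$, so the solution is regular. Moreover $\alpha+\beta$ is a nonzero multiple of $x-iy$, because the roots of $A$ and of $B$ have different sums. So $r$ is an immersion. These are analytic rank conditions, so they hold for an open dense set of directions.

Conversely, apply Lemma 10 to the extended frame of a regular germ. It gives maps $\gamma_j$ of rank one, hence curves $\gamma_j(x_j)$ and a map $\iota:M\to\mathbb R^{2m}$. The solution $\Psi$ pulls back to $FC^{-1}$, so $\iota$ takes values in $\Sigma$. Regularity says that $\iota$ is an immersion and that $\dim E=2$. Hence $\iota$ is a local diffeomorphism onto $\Sigma$. Uniqueness follows from Lemma 10. ∎

Part (a) classifies only families of the form (12). It does not classify all integrable nets.
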